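\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\Gr}{G_{\rm r}}
\newcommand{\Ga}{G_{\rm a}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Large\bf Yang-Feldman fields beyond the dispersion condition and the
stability of the Bunch-Davies state}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

{\noindent\small{\bf Abstract.}
Gottschalk and Thaler constructed local quantum fields with indefinite metric
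on space-times that satisfy a dispersion condition. We find the exact range of
this condition on asymptotically de Sitter space-times and then dispense with
it: at each order, the Yang-Feldman equations have a local, Hermitian and
covariant solution for all but finitely many masses. On $d$-dimensional de
Sitter space-time this solution is unique, and for the remaining
$\lfloor d/2\rfloor$ masses no covariant solution exists. We also determine
when the outgoing field is quasi-free. For odd $d$ this happens for no incoming
Hadamard state. For even $d$ it happens for the Bunch-Davies state exactly when
a covariant solution exists and, apart from $d/2-1$ masses, for no other
Hadamard state. On general globally hyperbolic space-times, locality survives
the loss of dispersion, but covariance can fail.}

\medskip
{\noindent\small{\bf Keywords}: {\it Quantum fields on curved space-time,
Yang-Feldman equations, infrared divergences, quasi-free states, de Sitter
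space-time.}}

\section{Introduction}

A gravitational field that varies in time changes the representation of a free
quantum field, and a self-interaction scatters its particles. Gottschalk and
Thaler \cite{GT} examined the two effects together in a solvable model with
indefinite metric, which carries the flat theory of \cite{AG} over to globally
hyperbolic space-times. Its truncated $n$-point function, $n\geq3$, is the star
graph of first order $\phi^n$ theory with a coupling constant $b_n$. Starting
from a quasi-free incoming field, they solved the Yang-Feldman equations and
proved locality, Hermiticity and covariance. They also derived a formula which
indicates that the outgoing field is in general not quasi-free. Gottschalk and
Hack \cite{GH} later found the same mechanism in unrenormalized perturbation
theory.

The construction depends on a dispersion condition, which requires the smeared
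two-point function to lie in $L^n$. In \cite{GT} the condition is tested on one
curved example, de Sitter space-time with the Bunch-Davies state, and the
outgoing correlations are not evaluated there. We ask how far the condition can
be dropped, and when the outgoing field is quasi-free.

Local Hermitian solutions of the field equations exist on every globally
hyperbolic space-time, but covariant ones need not (Section \ref{s2}). Some
information about infinity is therefore required, and we turn to asymptotically
de Sitter space-times of dimension $d\geq2$ and curvature radius one. For a mass
$m>0$ put
\begin{equation}\label{exponents}
N=d-1,\quad \nu=\sqrt{N^2/4-m^2},\quad \Delta_\pm=N/2\pm\nu,\quad
\delta=\Re\Delta_->0 .
\end{equation}
We show that the dispersion condition holds if and only if $n\delta>N$, that
is, $m^2>N^2(n-1)/n^2$ (Section \ref{s3}). This replaces the criterion
$n(d-2)>2(d-1)$ of \cite[Theorem 7.1]{GT}. It admits cases excluded there, such
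as $d=4$, $n=3$, $m^2>2$. It also shows that the older criterion needs a
restriction on the mass, since it is false for $d=n=4$ and $m^2\leq27/16$. The
estimate of the mode functions used in its proof is only locally uniform in time.

Below the threshold the Yang-Feldman integrals diverge. We nevertheless obtain
a local, Hermitian and covariant solution for all but finitely many masses. On
de Sitter space-time the result is complete (Section \ref{s4}): a covariant
solution exists if and only if
\begin{equation}\label{nonres}
N-n\delta\notin\{0,2,4,\ldots\},
\end{equation}
and it is then unique.

The outgoing state on de Sitter space-time depends on the parity of $d$
(Section \ref{s5}). For odd $d$ its truncated $n$-point function is non-zero
for every mass and every incoming Hadamard state. For even $d$ and the
Bunch-Davies state it vanishes precisely when (\ref{nonres}) holds, so the
effect described in \cite{GT} is absent in that example. If $d$ is even and
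$\delta$ is not an integer, the effect is present for every other Hadamard
state. Stability under the interaction thus characterizes the Bunch-Davies
state, with no assumption of symmetry or purity. This is analogous to the
characterization of equilibrium states in \cite{HKT}. At integer $\delta$ a
single order may fail to single out the state, but for conformal coupling the
orders $4$ and $6$ together do so (Section \ref{s6}). In dimension four, with
$b_4b_6\neq0$, the characterization therefore holds for all masses. For
$d\geq6$ and $\delta\in\{1,\ldots,d/2-2\}$ we do not have a classification of
the stable states.

Several ingredients have precedents. The asymptotic expansions that we use are
due to Vasy \cite{Va}, and the threshold $n\delta=N$ is the one predicted by
power counting for mode functions. Marolf, Morrison and Srednicki \cite{MMS}
constructed a perturbative de Sitter S-matrix for generic masses, based on the
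Hartle-Hawking state instead of a quasi-free incoming field. The values
excluded in (\ref{nonres}) are among the singularities of contact diagrams
listed by Bzowski, McFadden and Skenderis \cite{BMS}. Polyakov
\cite[Section 7]{Po} observed at lowest order that particle creation amplitudes
cancel between contraction and expansion for even $d$ and add up for odd $d$.
For heavy fields in $d=4$, Taylor and Zhu \cite{TZ} found that the amplitudes
for creation from the vacuum vanish. The parity effect for the Bunch-Davies
state is therefore known in the physics literature. To our knowledge, the
existence and uniqueness theorem for the whole mass range and the results for
arbitrary Hadamard states are new.

\section{The {\it ansatz} and the asymptotic condition}\label{s2}

Let $(M,g)$ be globally hyperbolic with volume form $dy$, and put
$P=\Box+m^2$ and $\cD=C_0^\infty(M,\C)$. As in \cite{GT}, $\Gr f$ and $\Ga f$
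are the solutions of $Pu=f$ supported in the causal past and in the causal
future of the support of $f$, respectively, and $D=\Gr-\Ga$. Recall that
$\Gr Pf=\Ga Pf=f$ and $\ker D=P\cD$.

The incoming state is given by a positive bisolution $D^+$. We write
$D^+f=D^+(f,\cdot)$ and $D^-f=D^+(\cdot,f)$, and assume that these are
continuous maps $\cD\to C^\infty(M)$ with\footnote{The sign is the one for
which $D^+f$ behaves like $e^{i\omega t}$, $\omega>0$, in a ground state. The
opposite convention of \cite{GT} is obtained by complex conjugation. We
normalize the field so that its two-point function is $D^+$.}
\begin{equation}\label{ccr}
D^+f-D^-f=-iDf,\qquad \overline{D^+f}=D^-\bar f .
\end{equation}
Every Hadamard two-point function qualifies. Invariance of $D^+$ is assumed
only where we say so.

The different orders of the model are independent, so we fix $n\geq3$ and a
real $b_n\neq0$. The {\it ansatz} of \cite{GT} for the truncated $n$-point
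function is
\begin{equation}\label{ansatz}
W(f_1,\ldots,Pf_k,\ldots,f_n)
=b_n\int_M\prod_{l<k}D^-f_l\cdot f_k\cdot\prod_{l>k}D^+f_l\,dy,
\quad 1\leq k\leq n .
\end{equation}
To treat incoming, local and outgoing fields together, we use triples
$\bff=(f^{\rm in},f^{\rm loc},f^{\rm out})\in\cD^3$. Let $f$ be the sum of the
three components and let $K\bff=\Gr f^{\rm loc}+Df^{\rm out}$. Define a linear
map $I$ from the algebraic tensor power $(\cD^3)^{\otimes n}$ to $C^\infty(M)$ by
\begin{equation}\label{integrand}
I(\bff_1\otimes\cdots\otimes\bff_n)
=\sum_{k=1}^n\prod_{l<k}D^-f_l\cdot K\bff_k\cdot\prod_{l>k}D^+f_l .
\end{equation}
If all entries are outgoing, the sum telescopes to
\begin{equation}\label{Iout}
I^{\rm out}=i\Big(\prod_{l=1}^nD^+f_l-\prod_{l=1}^nD^-f_l\Big).
\end{equation}
Under the dispersion condition, the solution of the Yang-Feldman equations
found in \cite{GT} is $W(\Phi)=b_n\int I(\Phi)\,dy$. In general we impose this
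formula wherever it has a meaning.

\begin{condition}\label{cond}
$W$ is a separately continuous $n$-linear form on $\cD^3$, and
$W(\Phi)=b_n\int_MI(\Phi)\,dy$ for every $\Phi\in(\cD^3)^{\otimes n}$ such that
$I(\Phi)$ is integrable.
\end{condition}

We call such a $W$ a {\em Yang-Feldman solution}. The algebraic properties of
the fields follow from this condition alone.

\begin{lemma}\label{algebra}
The local part of a Yang-Feldman solution satisfies (\ref{ansatz}). The
solution vanishes if all entries are incoming, or if an incoming or outgoing
entry lies in $P\cD$. It also vanishes on the commutator of two adjacent
entries that are both incoming, both outgoing, or both local with space-like
separated supports.
\end{lemma}

Indeed, a local entry $Pf_k$ turns (\ref{integrand}) into the compactly
supported integrand of (\ref{ansatz}). In the next two cases $I=0$. For the
commutator of adjacent entries $\bff,\bfh$, the integrand contains the factor
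\begin{equation}\label{bracket}
K\bff\cdot Dh-K\bfh\cdot Df
\end{equation}
by (\ref{ccr}). This is zero for two incoming or two outgoing entries. For two
local entries it equals $\Gr h\,\Ga f-\Gr f\,\Ga h$, which is zero if the
supports are space-like separated. The lemma follows.

Given Hermitian Yang-Feldman solutions at all orders, the reconstruction in
\cite[Appendices A and B]{GT} therefore yields a local field on a
non-degenerate inner product space. It also yields asymptotic fields that obey
the Klein-Gordon equation and the canonical commutation relations, and the
incoming one is quasi-free.

Before specializing the geometry, we record what remains true with no
hypothesis on the behavior at infinity.

\begin{theorem}\label{general}
On every globally hyperbolic space-time, (\ref{ansatz}) has a local Hermitian
solution. There are a space-time and an invariant Hadamard function $D^+$ for
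which (\ref{ansatz}) has no invariant solution.
\end{theorem}

For the first statement we use a time cut-off, as is customary in perturbation
theory \cite{BF}. Let $\chi$ be smooth and real, equal to $1$ in the past of
one Cauchy surface and to $0$ in the future of a later one. In
(\ref{integrand}) replace $K\bff$ by
\[
\Gr f-\chi Df=(1-\chi)\Gr f+\chi\Ga f\in\cD ,
\]
and let $W_\chi$ be $b_n$ times the integral of the resulting function. This
operator is real and maps $Pf$ to $f$, and the added term drops out of
(\ref{bracket}). Hence $W_\chi$ is Hermitian and local and solves (\ref{ansatz}).

For the second statement take the flat cylinder $\R\times(\R/2\pi\mathbb Z)$
with $m^2=4/5$ and $n=5$. The two lowest frequencies satisfy
$3\omega_0=2\omega_1$. Let $D^+$ be the ground state two-point function plus
$\cos(\omega_1(t-t'))\cos(x-x')$. Choose $f_l$ such that $-iDf_l$ equals
$e^{i\omega_0t}$ for $l=1,2,3$ and $e^{-i\omega_1t\pm ix}$ for $l=4,5$. Then
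$D^-f_1=0$, and each $D^+f_l$ is a non-zero multiple of $Df_l$. Thus
$I^{\rm out}$ is a non-zero constant. Translating all $f_l$ in time amounts to
translating $\chi$, so it changes $W_\chi(f_1,\ldots,f_5)$. Any other solution
differs from $W_\chi$ by a multilinear function of the $Df_l$. That function is
unchanged by the translation, because the five phases cancel. This proves
Theorem \ref{general}.

\section{Construction of Wightman functions}\label{s3}

We call $M$ {\em asymptotically de Sitter} if $M=\R\times\Sigma$ with $\Sigma$
compact, the slices of constant $t$ are space-like Cauchy surfaces, and for
large $\pm t$
\[
g=dt^2-e^{2|t|}\gamma_\pm(e^{-\kappa|t|}).
\]
Here $\kappa\in\{1,2\}$ is fixed, and $\gamma_\pm(r)$ are Riemannian metrics on
$\Sigma$ that depend smoothly on $r$ up to $r=0$. De Sitter space-time has
$\kappa=2$. Let $\cS=D\cD$ be the Fr\'echet space of smooth solutions of
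$Pu=0$. The following form of Vasy's expansion \cite{Va} is proved in
Appendix \ref{appA}.

\begin{lemma}\label{expansion}
At each end, and for all small $\epsilon>0$, every $u\in\cS$ satisfies
\begin{align*}
u&=\sum_{0\leq\kappa k<2\nu}A_ke^{-(\delta+\kappa k)|t|}
 +O(e^{-(\Delta_+-\epsilon)|t|})&&\mbox{if }\nu>0,\\
u&=A_0e^{-\Delta_-|t|}+Be^{-\Delta_+|t|}+O(e^{-(\delta+\epsilon)|t|})
 &&\mbox{if }\nu\in i\R\setminus\{0\},\\
u&=(A_0|t|+B)e^{-\delta|t|}+O(e^{-(\delta+\epsilon)|t|})&&\mbox{if }\nu=0 .
\end{align*}
The coefficients are smooth functions on $\Sigma$, and $A_k$ is obtained from
$A_0$ by a linear differential operator. The expansions may be differentiated.
The coefficients and the implied constants are bounded by continuous seminorms
of $u$.
\end{lemma}

\begin{theorem}\label{dispersion}
On an asymptotically de Sitter space-time, $D^+f\in L^n(M)$ for all $f\in\cD$
if and only if $n\delta>N$. In that case the dispersion condition
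\cite[Condition 3.1]{GT} holds at order $n$.
\end{theorem}

The volume of the slices grows like $e^{N|t|}$, and the lemma gives
$|D^+f|\leq C(f)(1+|t|)e^{-\delta|t|}$ with a continuous seminorm $C$. For
$n\delta>N$ this yields the integrability. It also yields the common majorant
for null sequences of test functions that is required in \cite{GT}.

Suppose now that $n\delta\leq N$, so that $\nu>0$. If $A_0$ vanished at the
future end for all solutions, the symplectic product of any two of them would
be $O(e^{(N-2\Delta_++2\epsilon)t})$. Being conserved, it would be zero, which
is absurd. Hence some $Df$ has $A_0\neq0$ and is not in $L^n$. By (\ref{ccr}),
one of $D^+f$ and $D^+\bar f$ is not in $L^n$. This proves the theorem.

We now pass below the threshold. Put $\sigma_k=n\delta+\kappa k$ for
$k=0,1,\ldots$, and call the mass {\em resonant} at order $n$ if $\sigma_k=N$
for some $k$. For given $n$ there are only finitely many resonant masses. Let
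$\cF$ be the space of smooth functions which at each end have a differentiable
expansion
\begin{equation}\label{Fclass}
F=\sum_{\sigma_k\leq N}F_ke^{-\sigma_k|t|}+O(e^{-(N+\epsilon)|t|}),
\qquad F_k\in C^\infty(\Sigma),
\end{equation}
for some $\epsilon>0$. Products of $n$ solutions belong to $\cF$. For $\nu>0$
the reason is that $\Delta_++(n-1)\delta=N+(n-2)\delta>N$. In the other cases
$n\delta>N$ and the sum is empty. Since $\Gr f$ equals $Df$ in the far past and
vanishes in the far future, we also have $I(\Phi)\in\cF$.

For $F\in\cF$ we have, as $T\to\infty$,
\begin{equation}\label{finitepart}
\int_{|t|<T}F\,dy=\sum_{\sigma_k<N}c_ke^{(N-\sigma_k)T}+T\Res F+\Lambda(F)+o(1).
\end{equation}
This defines the finite part $\Lambda$ and the residue
$\Res=\Res_++\Res_-$, which has one contribution from each end. The residue is
zero unless the mass is resonant. The functional $\Lambda$ is real and agrees
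with the integral on integrable functions. By Lemma \ref{expansion},
$\Lambda(u_1\cdots u_n)$ is continuous on $\cS^n$, and
\begin{equation}\label{solution}
W(\Phi)=b_n\Lambda(I(\Phi))
\end{equation}
is a Yang-Feldman solution. It is Hermitian, because conjugating
(\ref{integrand}) conjugates the entries and reverses their order.

It remains to remove the dependence on the time function. By Green's formula,
$\int_{|t|<T}\Box F\,dy$ is the flux of $F$ through $t=\pm T$. This flux has
the form $\sum_{\sigma_k\leq N}c_k'e^{(N-\sigma_k)T}+o(1)$. Therefore
\begin{equation}\label{green}
\Res(\Box F)=0\ \mbox{ always},\qquad
\Lambda(\Box F)=0\ \mbox{ for non-resonant masses}.
\end{equation}
On (\ref{Fclass}) the operator $\Box$ acts as
$\partial_{|t|}^2+N\partial_{|t|}$ plus terms that increase the index $k$. So
if $F_0,\ldots,F_{k-1}$ vanish, then $\Box+\sigma_k(N-\sigma_k)$ removes the
term $F_k$ as well. Consequently $Q(\Box)F$ is integrable, where
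\[
Q(X)=\prod_{\sigma_k\leq N}\big(X+\sigma_k(N-\sigma_k)\big).
\]
For a non-resonant mass $Q(0)\neq0$, and (\ref{green}) gives\footnote{The idea
of regularizing a divergent integral by an invariant differential operator is
borrowed from the theory of automorphic forms \cite{KR}.}
\begin{equation}\label{intrinsic}
W(\Phi)=\frac{b_n}{Q(0)}\int_MQ(\Box)I(\Phi)\,dy .
\end{equation}
The right hand side is built from $g$, the time orientation and $D^+$ alone.
Together with Lemma \ref{algebra} we have obtained the following.

\begin{theorem}\label{existence}
Let $M$ be asymptotically de Sitter. For every $m>0$, formula (\ref{solution})
defines a local Hermitian Yang-Feldman solution. If $m$ is not resonant, this
solution is given by the absolutely convergent integral (\ref{intrinsic}). It
is then invariant under every isometry that preserves the time orientation and
$D^+$.
\end{theorem}

\section{The case of de Sitter space-time}\label{s4}

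From now on $M$ is the hyperboloid of points $y=(\sinh t,\cosh t\;\omega)$,
$\omega\in S^N$. The resonant masses are those with
$\delta=(N-2k)/n$, $0\leq 2k<N$, and there are $\lfloor d/2\rfloor$ of them.

\begin{theorem}\label{unique}
Let $D^+$ be the Bunch-Davies two-point function. If the mass is not resonant,
then (\ref{intrinsic}) is the only de Sitter invariant Yang-Feldman solution.
If the mass is resonant, no Yang-Feldman solution is invariant, and neither is
its restriction to local entries.
\end{theorem}

This does not conflict with the existence of invariant correlation functions
for all $m>0$ by continuation from the sphere \cite{Ho}, since no asymptotic
condition is imposed on those.

We first recall the mode functions \cite{Al,BM,MMS}. If $Y_\ell$ is a spherical
harmonic of degree $\ell$, then $w(t)Y_\ell(\omega)$ is a solution when
\begin{equation}\label{radial}
\ddot w+N\tanh t\;\dot w+(\mu\cosh^{-2}t+m^2)w=0,\qquad\mu=\ell(\ell+N-1).
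\end{equation}
Up to a factor, the only solution of (\ref{radial}) that is regular at
$t=i\pi/2$ is
\[
w_\ell(t)=\cosh^\ell t\;\,{}_2F_1\Big(\ell+\Delta_+,\ell+\Delta_-;
\ell+\frac d2;\frac{1+i\sinh t}{2}\Big).
\]
It is holomorphic on the strip $0\leq\Im t\leq\pi$ and satisfies
\begin{equation}\label{reflection}
w_\ell(i\pi-t)=(-1)^\ell w_\ell(t),\qquad
\overline{w_\ell(t)}=w_\ell(-t)\quad(t\in\R).
\end{equation}
Let $\cS^\pm$ be the closed span of the modes $w_\ell(\pm t)Y_\ell(\omega)$.
Then $\cS=\cS^+\oplus\cS^-$. The Bunch-Davies function $D_0^+$ satisfies
$D_0^\pm f\in\cS^\pm$, so $D_0^+f$ and $-D_0^-f$ are the two components of $-iDf$.

Equation (\ref{radial}) has a regular singular point at $e^{-2t}=0$. The
expansion of $w_\ell$ for $\Re t\to+\infty$ therefore holds uniformly in the
strip. Its leading coefficient $A_0$ is not zero. Indeed, by the connection
formula for ${}_2F_1$ it is a non-zero multiple of
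$\Gamma(2\nu)/(\Gamma(\ell+\Delta_+)\Gamma(\frac12+\nu))$, where the factor
$\Gamma(2\nu)$ is omitted for $\nu=0$. Write $A_\pm u$ for the coefficient
$A_0$ of $u\in\cS$ at $t\to\pm\infty$. Then $A_+$ is injective on each of
$\cS^\pm$. From (\ref{reflection}), $Y_\ell(-\omega)=(-1)^\ell Y_\ell(\omega)$
and continuity we obtain
\begin{equation}\label{matching}
A_-u(-\omega)=e^{\mp i\pi\Delta_-}A_+u(\omega)\qquad\mbox{for }u\in\cS^\pm .
\end{equation}
For modes $u_1,\ldots,u_n\in\cS^+$ the function
\begin{equation}\label{H}
H(t)=\cosh^Nt\int_{S^N}u_1\cdots u_n\,d\omega
\quad\mbox{satisfies}\quad H(i\pi-t)=(-1)^NH(t).
\end{equation}
The residue $\Res_+(u_1\cdots u_n)$ is the constant term in the expansion of
$H$ at $+\infty$, and by (\ref{H}) it equals $(-1)^N\Res_-(u_1\cdots u_n)$.

\begin{lemma}\label{residue}
For a resonant mass there are modes $u_1,\ldots,u_n\in\cS^+$ with
$\Res_\pm(u_1\cdots u_n)\neq0$.
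\end{lemma}

To see this, let $n\delta+2k_0=N$. Then $k_0<\nu$. Take
$u_1=u_2=w_\ell Y_\ell$ with $Y_\ell$ real, and $u_3=\cdots=u_n=w_0$. Inserting
the expansion of $w_\ell$ into (\ref{radial}) gives
\[
4k(\nu-k)A_k=4\mu A_{k-1}+\cdots\qquad(1\leq k\leq k_0).
\]
The omitted terms are constant multiples of $A_j$, $j\leq k-1$, and of
$\mu A_j$, $j\leq k-2$. So $A_k/A_0$ is a polynomial of degree $k$ in $\mu$
with positive leading coefficient. Up to a non-zero factor, the constant term
of $\cosh^Nt\;w_\ell^2w_0^{n-2}$ is then a polynomial of degree $k_0$ in $\mu$
with positive leading coefficient. It is non-zero for large $\ell$, which
proves the lemma.

We can now prove Theorem \ref{unique}. The d'Alembertian is the Casimir
operator of the de Sitter group, a quadratic form in the Killing fields. These
fields commute with $\Gr$, $D$ and $D_0^\pm$. Let them act on tensors by the
Leibniz rule, and let $\mathcal C$ be the corresponding Casimir operator. Then
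$I(\mathcal C\Phi)=\Box I(\Phi)$. An invariant continuous form $W$ vanishes on
the range of each Killing field, hence on the range of $\mathcal C$. If $W$
satisfies Condition \ref{cond}, it follows that
\begin{equation}\label{casimir}
Q(0)W(\Phi)=W(Q(\mathcal C)\Phi)=b_n\int_MQ(\Box)I(\Phi)\,dy .
\end{equation}
For a non-resonant mass this is (\ref{intrinsic}).

For a resonant mass, $Q(X)=XQ_1(X)$ with $Q_1(0)\neq0$. The expansion of
$F=Q_1(\Box)I(\Phi)$ contains only the term $e^{-N|t|}$. Green's formula and
(\ref{green}) give
\[
\int_M\Box F\,dy=-N\Res F=-NQ_1(0)\Res I(\Phi).
\]
So (\ref{casimir}) forces $\Res I(\Phi)=0$. If only the local part of $W$ is
invariant, the same conclusion holds for all $\Phi$ with local entries. Choose
local entries with $-iDf_l=u_l$, where the $u_l$ are as in Lemma \ref{residue}.
Then $I(\Phi)=\Gr f_1\cdot u_2\cdots u_n$, whose residue is
$i\Res_-(u_1\cdots u_n)\neq0$. This contradiction completes the proof.

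\section{Scattering behavior}\label{s5}

We now let $D^+$ be any Hadamard two-point function on de Sitter space-time.
This means that $R=D^+-D_0^+$ is smooth \cite{Ra}. The kernel $R$ is a real
symmetric bisolution. For all masses we use the solution (\ref{solution}). By
(\ref{Iout}), its outgoing part is
\begin{equation}\label{Wout}
W^{\rm out}(f_1,\ldots,f_n)=ib_n\,\Lambda\Big(\prod_lD^+f_l-\prod_lD^-f_l\Big).
\end{equation}
The outgoing field is quasi-free if and only if this vanishes at every order
with $b_n\neq0$.

\begin{theorem}\label{scattering}
Let $d\geq2$, $m>0$, $n\geq3$, and let $D^+$ be Hadamard.

\noindent(i) If $d$ is odd, then $W^{\rm out}\neq0$.

\noindent(ii) If $d$ is even and $D^+=D_0^+$, then $W^{\rm out}=0$ if and only
if the mass is not resonant.

\noindent(iii) If $d$ is even, $\delta\notin\mathbb Z$ and $D^+\neq D_0^+$,
then $W^{\rm out}\neq0$.
\end{theorem}

We begin with (ii). Let $u_1,\ldots,u_n\in\cS^+$ be modes. As $N$ is odd,
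(\ref{H}) shows that a primitive of $H$ in the strip is invariant under
$t\mapsto i\pi-t$. Its values at $-T$ and at $T+i\pi$ agree, so
\[
\int_{-T}^TH(t)\,dt=-i\int_0^\pi H(T+i\theta)\,d\theta .
\]
Insert the expansion of $H$, which is uniform in the strip, and compare the
constant terms. The result is
\begin{equation}\label{contour}
\Lambda(u_1\cdots u_n)=-i\pi\Res_+(u_1\cdots u_n).
\end{equation}
By continuity this holds for all $u_l\in\cS^+$. For a non-resonant mass the
first product in (\ref{Wout}) thus contributes zero, and by complex conjugation
so does the second. For a resonant mass choose $-iDf_l=u_l$ as in Lemma
\ref{residue}. Then $D^-f_l=0$, and (\ref{contour}) shows that
$W^{\rm out}\neq0$.

For (i) and (iii) we concentrate two of the entries at a point of infinity. Fix
a unit vector $e\in S^N$ and take it as the last spatial axis. The formulas
\begin{equation}\label{chart}
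y^0+y^d=-\frac1\eta,\quad y^0-y^d=\frac{\eta^2-|x|^2}{\eta},\quad
(y^1,\ldots,y^N)=-\frac x\eta
\end{equation}
define coordinates $\eta\in\R\setminus\{0\}$, $x\in\R^N$ on the complement of a
null set, with $dy=|\eta|^{-d}d\eta\,dx$. Translations in $x$ and dilations of
$(\eta,x)$ are restrictions of isometries of $M$. For
$a\in C_0^\infty(\R^N\setminus\{0\})$ consider the wave packet
\begin{equation}\label{packet}
u_a(\eta,x)=\int a(p)e^{ipx}\psi(p,-i\eta)\,dp,\qquad
\psi(p,z)=z^{N/2}|p|^\nu K_\nu(|p|z),
\end{equation}
where $K_\nu$ is the modified Bessel function, and put
$u_{a,\lambda}(\eta,x)=u_a(\eta/\lambda,x/\lambda)$.

The function $R(f,\cdot)$ depends only on $u=-iDf$, and we denote it by $\sR u$.
Up to a constant, $\sR u(y)$ is the symplectic product of $u$ with
$R(\cdot,y)$. We have
\begin{equation}\label{Rop}
D^+f=u+\sR u,\qquad D^-f=\sR u\qquad\mbox{if }u=-iDf\in\cS^+ .
\end{equation}
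Finally, define
\[
\alpha(v)=e^{-i\pi\Delta_-}A_+v(e),\qquad\beta(v)=A_-v(-e).
\]
By (\ref{matching}), $\beta=\alpha$ on $\cS^+$ and
$\beta=e^{2\pi i\Delta_-}\alpha$ on $\cS^-$. The next two lemmas are proved in
Appendix \ref{appB}. In both, $\lambda\to0$.

\begin{lemma}\label{packets}
Each $u_{a,\lambda}$ extends to an element of $\cS^+$, and
$\alpha(u_{a,\lambda})=c\lambda^{-\Delta_-}\int a\,dp$ with a constant
$c\neq0$. Every seminorm of $u_{a,\lambda}$ is bounded by a power of
$1/\lambda$, and $\sR u_{a,\lambda}=O(\lambda^\infty)$ in $\cS$.
\end{lemma}

\begin{lemma}\label{key}
Let $v_3,\ldots,v_n\in\cS$, and suppose that for all $a,a'$
\[
\Lambda(u_{a,\lambda}u_{a',\lambda}v_3\cdots v_n)=O(\lambda^\infty).
\]
Then $\prod_{l=3}^n\beta(v_l)=(-1)^d\prod_{l=3}^n\alpha(v_l)$.
\end{lemma}

Assume that $W^{\rm out}=0$. In (\ref{Wout}) choose $-iDf_1=u_{a,\lambda}$ and
$-iDf_2=u_{a',\lambda}$, and keep $f_3,\ldots,f_n$ fixed. Expand by means of
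(\ref{Rop}). Every term that contains $\sR u_{a,\lambda}$ or
$\sR u_{a',\lambda}$ is $O(\lambda^\infty)$, by Lemma \ref{packets} and the
continuity of $\Lambda$ on products. The one remaining term must then be
$O(\lambda^\infty)$ as well. Lemma \ref{key} yields
\begin{equation}\label{productrule}
\prod_{l=3}^n\beta(v_l)=(-1)^d\prod_{l=3}^n\alpha(v_l)\qquad
\mbox{for all }v_3,\ldots,v_n\in D^+\cD .
\end{equation}
The space $D^+\cD$ contains
$v^\lambda=\lambda^{\Delta_-}(u_{a,\lambda}+\sR u_{a,\lambda})$. For suitably
normalized $a$, both $\alpha(v^\lambda)$ and $\beta(v^\lambda)$ tend to $1$.
Taking all $v_l$ equal to $v^\lambda$ in (\ref{productrule}) shows that $d$ is
even. This proves (i).

Next take $v_3=v\in D^+\cD$ arbitrary and the other $v_l$ equal to $v^\lambda$.
In the limit we find $\beta(v)=\alpha(v)$. If $v^-$ is the component of $v$ in
$\cS^-$, this says that
\[
(e^{2\pi i\Delta_-}-1)A_+v^-(e)=0 .
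\]
For $\delta\notin\mathbb Z$ the first factor is non-zero. Since $e$ was
arbitrary and $A_+$ is injective on $\cS^-$, we get $v^-=0$. Hence
$R(f,\cdot)=D^+f-D_0^+f$ lies in $\cS^+$ for all $f$. For real $f$ this
function is real, so it lies in $\cS^+\cap\cS^-=\{0\}$. Thus $R=0$, and Theorem
\ref{scattering} is proved.

\section{The exceptional masses}\label{s6}

For even $d$, part (iii) of Theorem \ref{scattering} leaves out the values
$\delta=1,\ldots,d/2-1$. The largest is that of conformal coupling, and for
$d=4$ it is the only one. We show that the exclusion is necessary, and that for
conformal coupling it can be avoided by using two orders.

\begin{theorem}\label{exceptional}
Let $d$ be even and let $\delta$ be an integer.

\noindent(i) If $n=3$ and the mass is not resonant, then $W^{\rm out}=0$ for
every $D^+$. If $d=n=4$, then $W^{\rm out}=0$ for the states induced by the
thermal states of the Einstein cylinder.

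\noindent(ii) Let $\delta=d/2-1$ and let $D^+$ be Hadamard. If $W^{\rm out}$
vanishes for both $n=4$ and $n=6$, then $D^+=D_0^+$.
\end{theorem}

Here $\frac12-\nu$ is a non-positive integer. Euler's transformation gives
\begin{equation}\label{euler}
w_\ell(-t)=\cosh^\ell t\,\Big(\frac{1+i\sinh t}2\Big)^{1-\ell-d/2}
{}_2F_1\Big(\frac12-\nu,\frac12+\nu;\ell+\frac d2;\frac{1-i\sinh t}2\Big),
\end{equation}
and the last factor is a polynomial. So $w_\ell(-t)$ is meromorphic in the
strip and obeys the first relation in (\ref{reflection}). Its only pole there
is at $i\pi/2$ and has order at most $\ell+N-1$.

Form $H$ as in (\ref{H}) from this mode and $n-1$ modes in $\cS^+$ of degrees
$\ell_j$. The integral over the sphere vanishes unless $\ell\leq\sum\ell_j$.
The other factors of $H$ have a zero of order $N+\sum\ell_j$ at $i\pi/2$, which
then cancels the pole. Hence (\ref{contour}) remains valid. For a non-resonant
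mass we conclude that
\begin{equation}\label{onewrong}
\Lambda(u_1\cdots u_{n-1}v)=0\qquad\mbox{for }u_j\in\cS^+,\ v\in\cS ,
\end{equation}
and the same holds with $\cS^-$ in place of $\cS^+$. Among any three modes, two
lie in the same subspace. So $\Lambda$ vanishes on all triple products, which
proves the first claim. An example is $d=6$, $m^2=6$.

For $\delta=d/2-1$ put $\tan\tau=\sinh t$. Then $dy=\cos^{-d}\tau\,d\tau\,d\omega$,
and by (\ref{euler}) $w_\ell$ is a multiple of
$\cos^\delta\tau\,e^{i(\ell+\delta)\tau}$. Let $d=n=4$, and take four modes with
signed frequencies $p_l=\pm(\ell_l+1)$. The integral of their product over the
sphere vanishes unless $\sum p_l$ is even. The integral over $|\tau|<\pi/2$
then vanishes unless $\sum p_l=0$. For the Hadamard state that is thermal with
respect to $\tau$ at temperature $\Theta$, we have
$D^-f_l=e^{-p_l/\Theta}D^+f_l$ when $Df_l$ is such a mode. The two products in
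(\ref{Wout}) therefore have the same integral. This proves (i).

We turn to (ii). Both orders satisfy $n\delta>N$, so $\Lambda$ is the integral.
Let $\cH$ be the completion of $\cS$ in which the modes of unit Klein-Gordon
norm form an orthonormal basis. Let $\cH^k$ be the associated Sobolev spaces,
let $\pi^\pm$ be the projections onto the closures of $\cS^\pm$, and put
$J=\pi^+-\pi^-$. The operator $\sR$ is smoothing. With $c=\pi^++\sR$ and
$u=-iDf$ we have $D^+f=cu$ and $D^-f=(c-1)u$.

Positivity of $D^+$ means that $Jc\geq0$ and $J(c-1)\geq0$. These two operators
have no common null vector, so their sum $B=1+2J\sR$ is positive and
invertible. Hence $C=2c-1=JB$ is invertible and self-adjoint for the inner
product $(\cdot,B\,\cdot)$. Since $C-J$ is smoothing, $C$ has the same spectrum
on every $\cH^k$. Let $S=\operatorname{sign}C$ and $E=(1+S)/2$. The contour
integral for $S$ shows that $S-J$ is smoothing. The operator $JS=B|C|^{-1}$ is
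positive on $\cH$. It commutes with complex conjugation, because $J$ and $C$
anticommute with it.

On the range of $E$ the spectrum of $c$ lies in $(1/2,\infty)$. There
$q=1-c^{-1}$ has spectral radius less than $1$ in every $\cH^k$. For
$v_l\in E\cS$, the vanishing of (\ref{Wout}) gives
\begin{equation}\label{iterate}
\int v_1\cdots v_4\,dy=\int(q^jv_1)\cdots(q^jv_4)\,dy\to0\qquad(j\to\infty).
\end{equation}
Suppose that $JS\neq1$. Then $JS$ has a smooth real eigenvector $v$ with
eigenvalue $\vartheta>0$, $\vartheta\neq1$. With $\varphi=\pi^+v\neq0$ we have
$2Ev=(1+\vartheta)\varphi+(1-\vartheta)\bar\varphi$. By (\ref{onewrong}),
\[
\int(2Ev)^4\,dy=6(1-\vartheta^2)^2\int|\varphi|^4\,dy\neq0 ,
\]
contrary to (\ref{iterate}). So $E=\pi^+$, and $\sR$ preserves $\cS^\pm$.

If $R\neq0$, there is now a non-zero $\varphi\in\cS^+$ with
$\sR\varphi=\varrho\varphi$ and $\varrho>0$. Use
$\varphi,\varphi,\bar\varphi,\bar\varphi$ as four of the six solutions $-iDf_l$
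in (\ref{Wout}). They contribute $\varrho^2(1+\varrho)^2|\varphi|^4$ to both
products. Iterating in the other two entries as in (\ref{iterate}), we get
$\int|\varphi|^4v^2\,dy=0$ for all $v\in\cS^+$. Take $v=w_\ell Y_\ell$ and sum
over a real orthonormal basis of harmonics of degree $\ell$. It follows that
the real function
\[
G(\tau)=\cos^{-2}\tau\int_{S^N}|\varphi|^4\,d\omega
\]
is orthogonal to $e^{2ij\tau}$ for all integers $j$ with $|j|\geq\delta$. So
$G$ is a trigonometric polynomial in $2\tau$ of degree at most $\delta-1$. By
Lemma \ref{expansion} it vanishes at $\tau=\pi/2$ to order at least
$4\delta-2>2(\delta-1)$. Hence $G=0$, a contradiction. This completes the proof
of Theorem \ref{exceptional}.

\appendix

\section{Proof of Lemma \ref{expansion}}\label{appA}

It is enough to treat $t\to+\infty$. With $r=e^{-\kappa t}$ we have
\[
P=P_0+rL,\quad P_0=(\partial_t+\Delta_-)(\partial_t+\Delta_+),\quad
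L=b\,\partial_t-r^{2/\kappa-1}\Delta_{\gamma_+(r)},
\]
where $b$ is smooth on $[0,r_0)\times\Sigma$. Fix finitely many vector fields
that span $T\Sigma$, and let $Z$ run through their products of length at most
$j$. Using the metric $\gamma_+(r)$, define
\[
E_j(t)=\sum_Z\int_\Sigma\big(|\partial_tZu|^2+e^{-2t}|\nabla Zu|^2+m^2|Zu|^2\big).
\]
The commutators $[P,Z]u$ have $L^2$ norm $O(e^{-t}E_j^{1/2})$. In the energy
identity, the damping term and the derivative of $e^{-2t}$ contribute with a
negative sign. Thus $\dot E_j\leq C_je^{-t}E_j$. By Sobolev's inequality and
the equation, $u$ and all its derivatives are bounded. From here on, every
estimate includes all derivatives.

Variation of constants shows the following. If $P_0w=O(e^{-at})$ and
$a\neq\Re\Delta_\pm$, then $w$ is the sum of a smooth solution of $P_0w_0=0$
and a term $O(e^{-at})$. Since $P_0u=-rLu$, a bound $u=O(e^{-at})$ gives
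$P_0u=O(e^{-(a+\kappa)t})$. We start from $a=0$ and iterate, lowering an
exponent slightly whenever it equals $\Re\Delta_\pm$. After finitely many
steps, $u$ is a solution of $P_0w_0=0$ plus $O(e^{-(\delta+\epsilon)t})$. This
settles the cases with $\Re\nu=0$, and it defines $A_0$ for $\nu>0$.

Let $\nu>0$. For $0<\kappa k<2\nu$, the operator $P_0$ acts on
$e^{-(\delta+\kappa k)t}$ by a non-zero factor. We can therefore determine the
$A_k$ recursively from $A_0$ so that the finite sum $w$ in the lemma satisfies
$Pw=O(e^{-\Delta_+t})$. Now $u-w=O(e^{-(\delta+\epsilon)t})$. The same
iteration applies to $u-w$, and no term $e^{-\delta t}$ can appear in it. It
gives $u-w=O(e^{-(\Delta_+-\epsilon)t})$. Each step is linear in $u$ and loses
finitely many derivatives, which proves the continuity statement.

\section{Proofs of Lemmas \ref{packets} and \ref{key}}\label{appB}

For Lemma \ref{packets} we use the plane waves of Bros and Moschella \cite{BM}.
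Let $\zeta\in C^\infty(S^N)$, and let $y=(y^0,\vec y)$ be a point of the complex
hyperboloid with $\Im y$ in the open forward cone. Put
\[
u(y)=\int_{S^N}\zeta(\xi)\,\big(-i(y^0-\vec y\cdot\xi)\big)^{-\Delta_+}\,d\xi .
\]
This is a holomorphic solution of $Pu=0$. For real $y$, the function
$\xi\mapsto y^0-\vec y\cdot\xi$ has no critical zero. Integration by parts
therefore shows that $u$ has smooth boundary values on $M$. The points
$(t,\omega)$ with $0<\Im t<\pi$ belong to the domain of $u$. So each harmonic
component of $u$ is regular at $t=i\pi/2$, and $u\in\cS^+$.

The points (\ref{chart}) with $\eta=iz$, $\Re z>0$, also belong to the domain.
If $x'$ is the stereographic coordinate of $\xi$, then
\[
-i(y^0-\vec y\cdot\xi)=\frac{z^2+|x-x'|^2}{z\,(1+|x'|^2)} .
\]
Away from $p=0$, the Fourier transform of $(z/(z^2+|x|^2))^{\Delta_+}$ is a
non-zero constant times $\psi(p,z)$. Schwartz functions of $x'$ give smooth
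functions on $S^N$. So a suitable $\zeta$ yields $u=u_a$, and $u_{a,\lambda}$
is again a packet of the form (\ref{packet}). The value of $\alpha$ follows
from the leading term of $\psi$, which is $2^{\nu-1}\Gamma(\nu)z^{\Delta_-}$,
or $-z^{N/2}\log z$ if $\nu=0$.

Derivatives of $u_a$ along Killing fields are solutions, hence bounded. The
dilation is a boost of matrix norm $O(1/\lambda)$. So the $C^j$ norm of
$u_{a,\lambda}$ on a compact set is $O(\lambda^{-j})$. With
$a_j=(-|p|^2)^{-j}a$ we have
$u_{a,\lambda}=\lambda^{2j}\Delta_x^ju_{a_j,\lambda}$. The $\partial/\partial x^i$
are Killing fields, so in the symplectic product we may move $\Delta_x^j$ onto
the smooth kernel $R$. This gives $\sR u_{a,\lambda}=O(\lambda^{2j-1})$ for
every $j$, and Lemma \ref{packets} is proved.

The proof of Lemma \ref{key} has three steps. Put $V=v_3\cdots v_n$ and
$s=(n-2)\Delta_-$, so that $\Re s>0$.

{\em 1) An integrable combination of products.} Let $a\geq0$, $a\neq0$, be
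supported in a small ball around a point $p_0\neq0$, which will be chosen in
step 3. With $z=-i\eta$ define
\[
U(\eta,x)=\iint a(p)a(-p')e^{i(p+p')x}
\Big(\frac{\partial}{\partial p^1}-\frac{\partial}{\partial p'^1}\Big)^{2N}
\big[\psi(p,z)\psi(p',z)\big]\,dp\,dp' .
\]
The differential operator annihilates functions of $p+p'$. Integration by parts
thus shows that $U$ is a finite linear combination of products of two packets
(\ref{packet}). We claim that for every $j$
\begin{equation}\label{Ubound}
|U(\eta,x)|\leq C_j|\eta|^N(1+|\log|\eta||)^2(1+|\eta|+|x|)^{-j}.
\end{equation}

Let $|z|\leq1$ and $\Re z\geq0$. By the series for $K_\nu$, the function $\psi$
is the sum of two parts. One is a polynomial in $p$ of degree less than $N$
with coefficients $O(|z|^\delta)$, which is absent if $\Re\nu=0$. The other is
$O(|z|^{\Re\Delta_+}(1+|\log|z||))$ together with all its $p$-derivatives,
locally uniformly for $p\neq0$. The $2N$ derivatives annihilate the product of
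the two polynomials. Since $\delta+\Re\Delta_+=N$, the remaining terms are
$O(|z|^N(1+|\log|z||)^2)$. Integration by parts in $p$ gives the decay in $x$.

For $|\eta|\geq1$, the function $\psi(p,-i\eta)$ is $e^{i|p|\eta}$ times a
symbol in $\eta$. The gradients of the phases of the two packets are
$x+\eta p/|p|$ and $x+\eta p'/|p'|$, with $p$ near $p_0$ and $p'$ near $-p_0$.
At each point $(\eta,x)$, one of the two is bounded below by a fixed multiple of
$|x|+|\eta|$ on the whole support. That packet decreases rapidly, by
non-stationary phase, and the other is polynomially bounded. This proves
(\ref{Ubound}).

{\em 2) Scaling.} By (\ref{chart}), $e^{-|t|}\leq\frac43|\eta|$ for
$|\eta|\leq\frac12$. Lemma \ref{expansion} then gives
$|v_l|\leq C|\eta|^\delta$ everywhere, with an extra factor $1+|\log|\eta||$ if
$\nu=0$. In view of (\ref{Ubound}), the function $U(\eta/\lambda,x/\lambda)V$
is integrable, so $\Lambda$ of it is its integral. After a change of variables,
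the hypothesis of the lemma gives
\begin{equation}\label{scaled}
\int U(\eta,x)V(\lambda\eta,\lambda x)\,|\eta|^{-d}\,d\eta\,dx=O(\lambda^\infty).
\end{equation}
For $\mp\eta>0$, the point $(\lambda\eta,\lambda x)$ satisfies $t\to\pm\infty$,
$\omega\to\pm e$ and $e^{-|t|}\sim\lambda|\eta|$ as $\lambda\to0$. We insert the
expansions of the $v_l$ and use dominated convergence. The left hand side of
(\ref{scaled}), divided by $\lambda^s$, is
\[
c_0+o(1),\qquad|\log\lambda|^{n-2}(c_0+o(1)),\qquad\mbox{or}\qquad
\sum_{j=0}^{n-2}c_j\lambda^{2j\nu}+o(1),
\]
for $\nu>0$, $\nu=0$ and $\nu\in i\R\setminus\{0\}$, respectively. Here
\[
c_0=\sum_\pm\;\prod_{l=3}^nA_\pm v_l(\pm e)
\int_{\mp\eta>0}U\,|\eta|^{s-d}\,d\eta\,dx .
\]
A trigonometric polynomial in $\log\lambda$ that tends to zero vanishes
identically. So in all three cases $c_0=0$.

{\em 3) The leading coefficient.} Integration over $x$ sets $p'=-p$ and gives
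$\int U\,dx=(2\pi)^N\Psi(-i\eta)$, where
\[
\Psi(z)=\int a(p)^2\,\partial_{p^1}^{2N}\big[\psi(p,z)^2\big]\,dp .
\]
This function is holomorphic for $\Re z>0$. In the closed half plane it is
$O(|z|^N\log^2|z|)$ at $0$. It decreases rapidly at infinity, as one sees by
integrating by parts in $|p|$. We may therefore rotate both half lines to the
positive $z$-axis:
\[
\int_{\mp\eta>0}U\,|\eta|^{s-d}\,d\eta\,dx
=(2\pi)^Ne^{\mp i\pi(s-N)/2}\int a(p)^2\,\Omega(s,p)\,dp ,
\]
where
\[
\Omega(s,p)=\int_0^\infty z^{s-d}\,\partial_{p^1}^{2N}\big[\psi(p,z)^2\big]\,dz .
\]
If $\int a^2\Omega\,dp\neq0$, then $c_0=0$ reads
\[
\prod_{l=3}^nA_-v_l(-e)=-e^{-i\pi(s-N)}\prod_{l=3}^nA_+v_l(e),
\]
which is the assertion of the lemma. By continuity, it remains only to find a
point $p_0$ with $\Omega(s,p_0)\neq0$.

The function $\Omega$ is holomorphic in $s$ for $\Re s>0$. For large $\Re s$,
the Mellin transform of $K_\nu^2$ \cite[6.576.4]{GR} gives
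\[
\Omega(s,p)=\frac{2^{s-3}}{\Gamma(s)}\,\Gamma\Big(\frac s2\Big)^2\,
\Gamma\Big(\frac s2+\nu\Big)\Gamma\Big(\frac s2-\nu\Big)\;
\partial_{p^1}^{2N}|p|^{2\nu-s},
\]
and this formula persists by analytic continuation. For $\Re s>0$ the prefactor
has no zeros. It has simple poles exactly where $2\nu-s=2k$ with $k$ a
non-negative integer. At such a point $2k<N$, and $\Omega$ is a non-zero
multiple of $\partial_{p^1}^{2N}(|p|^{2k}\log|p|)$.

For $N\geq2$, consider the line $p=(p^1,1,0,\ldots,0)$. On it, neither
$|p|^{2k}\log|p|$ nor $|p|^{2\nu-s}$ with $2\nu-s\notin\{0,2,4,\ldots\}$ is a
polynomial. For $N=1$ the same is true on the half line $p>0$, because then
$\Re(2\nu-s)<1$. So $\Omega(s,\cdot)$ does not vanish identically, and Lemma
\ref{key} is proved.

\end{document}
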